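\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mrd}{\mathrm{d}}
\newcommand{\mri}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Sharp uniqueness and stability for the transverse ray transform of a tensor field of any rank from restricted data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compactly supported symmetric tensor field of rank $m$ on $\R^n$, $n\ge3$, is determined by its transverse ray transform on the lines through a set of exterior sources, finite or at infinity, exactly when that set is not contained in the union of a finite set and an algebraic curve of degree at most $m$. In $\R^3$ we give a filtered back-projection formula for any $m+1$ rotation axes, show that $m$ axes never suffice, and find the optimal Sobolev estimate for every finite set of axes.
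\end{abstract}

\section{Introduction}

X-ray diffraction from a strained polycrystal measures the transverse ray transform (TRT) of the strain tensor \cite{LW}, and tensors of higher rank arise in scattering tomography \cite{LK}. Projections are costly, so one wants to know exactly which families of rays are enough. For rank two in $\R^3$, Sharafutdinov \cite[Sec 5.1.6]{SBook} reconstructs from rotations about six axes, and Desai and Lionheart \cite{DL} from three orthogonal axes. The latter also show that two orthogonal axes suffice for potential fields but not in general, and they leave non-orthogonal axes open. A single axis is treated in \cite{WHCL} under equilibrium constraints. Stable reconstruction from additional axes is known for the longitudinal transform of vector fields \cite{Slice} and for the truncated TRT \cite{LS}. For general rank there are support theorems \cite{Ab} and, for sources on a curve, microlocal \cite{KMS} and exact \cite{MT} inversions. The exact inversion assumes a Kirillov--Tuy condition, under which almost every plane through the object contains $m+1$ sources. For scalar functions much less is needed: any infinite set of directions \cite{SSW}, or of sources away from the convex hull of the support \cite{HSSW}, gives uniqueness.

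In this paper we first reconstruct a field of rank $m$ from any $m+1$ axes (Theorem \ref{thm:axes}). We then prove our main result (Theorem \ref{thm:main}), which settles uniqueness for every set of exterior sources, in every rank and every dimension $n\ge3$. Up to finite sets, the only obstructions are algebraic curves of degree at most $m$. A rotation axis contributes a projective line, so the uniqueness theorem of \cite{DL}, for compactly supported fields, is the case of three lines and $m=2$. It also follows that one tilted axis determines a potential field of rank two (Theorem \ref{thm:pot}). Finally we compute the exact loss of derivatives for every set of axes (Theorem \ref{thm:stab}). In rank two, three orthogonal axes lose exactly one derivative, and five is the least number of axes with no loss.

\section{Definitions and notation}

We identify a complex symmetric tensor $F$ of rank $m$ with the homogeneous polynomial $F(v)=F(v,\dots,v)$, and write $F(u^k,v^{m-k})$ when $u$ fills $k$ of its arguments. The norms of $F$ and of its restriction to a subspace $E$ are $|F|$ and $|F|_E$. The product $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\C^n$. A tensor field is written $f(x;v)$, and its TRT is
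\[
Jf(\xi,x;v)=\int_{-\infty}^\infty f(x+t\xi;v)\,\mrd t,\qquad |\xi|=1,\quad x,v\in\xi^\perp .
\]
Thus $Jf(\xi,\cdot)$ is a tensor field on $\xi^\perp$. The scalar case is the x-ray transform $X$. Fourier transforms are unitary and are denoted by a hat.

We embed $\R^n$ in $\RP^n\subset\CP^n$ by $x\mapsto[1:x]$. A \emph{source} is a point of $\RP^n$. The lines through a source $[0:\xi]$ at infinity are those parallel to $\xi$, so parallel and divergent beams are both covered. Throughout, $K\subset\R^n$ is compact and convex with non-empty interior. For a set $A$ of sources, $J_Af=0$ means that for each $a\in A$ the TRT vanishes on almost every line through $a$.

Linear forms on $\C^{n+1}$ are written $H=(h_0,h)$ and $L=(l_0,l)$, with $H(x)=h_0+\langle h,x\rangle$ for $x\in\R^n$. For $a\in\CP^n$, $a^\circ$ is the space of forms vanishing at $a$. An \emph{algebraic curve} is an algebraic subset of $\CP^n$ of pure dimension one. It may be reducible, and the empty set counts as a curve of degree zero. The basic facts on analytic sets that we use can be found in \cite{Chirka}.

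In $\R^3$ an \emph{axis} is a unit vector $\eta$, up to sign, and $J_\eta f$ is the restriction of $Jf$ to $\xi\perp\eta$. We put $[u,v,w]=\langle u\times v,w\rangle$, and use the plane-by-plane back-projection
\[
B_\eta\phi(x)=\frac1{2\pi}\int_{|\xi|=1,\ \xi\perp\eta}\phi(\xi,x-\langle x,\xi\rangle\xi)\,\mrd\xi .
\]
For Schwartz functions $u$ and fields $f$ on $\R^3$, the classical inversion formula and slice theorem \cite{Natterer} read
\begin{align}
\hat u(y)&=\tfrac12|y\times\eta|\,\widehat{B_\eta Xu}(y),\label{eq:fbp}\\
\widehat{Jf}(\xi,y;v)&=\sqrt{2\pi}\,\hat f(y;v),\qquad y,v\in\xi^\perp.\label{eq:slice}
\end{align}

\section{Relations between transforms}

\subsection{Axis data and the x-ray transform}

Let $f$ be a Schwartz field on $\R^3$. Let $\delta$ be the divergence of tensor fields on $\R^3$ and $\delta_\perp$ the divergence on the detector plane $\xi^\perp$. Derivatives along $\xi$ integrate to zero, so $J\delta=\delta_\perp J$. For $\xi\perp\eta$ the scalar function $(\delta^{m-k}f)(x;\eta)$ therefore has x-ray transform $(\delta_\perp^{m-k}Jf)(\xi,x;\eta)$. Its Fourier transform is $\mri^{m-k}\hat f(y)(y^{m-k},\eta^k)$, and (\ref{eq:fbp}) gives the following.

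\begin{lemma}\label{lem:axis}
For $0\le k\le m$ and $\theta=y/|y|$,
\begin{equation}\label{eq:lambda}
\hat f(y)(\theta^{m-k},\eta^k)=\lambda_{\eta,k}(y):=\frac{|y\times\eta|}{2(\mri|y|)^{m-k}}\Big(B_\eta\big[(\delta_\perp^{m-k}J_\eta f)(\cdot,\cdot;\eta)\big]\Big)^{\wedge}(y).
\end{equation}
\end{lemma}

\subsection{Source data and the Fantappi\`e transform}

Now let $n\ge3$, and let $f$ be integrable and supported in $K$. For general sources we replace the Fourier transform by a tensor version of the Fantappi\`e transform \cite{APS}. The set
\[
\cH=\{H\in\C^{n+1}:\operatorname{Re}H>0\text{ on }K\}
\]
is open and convex. For $H\in\cH$ and $L\in\C^{n+1}$ define
\begin{equation}\label{eq:G}
G(H,L)=\int_K f\big(x;H(x)l-L(x)h\big)\,H(x)^{-(n+m-1)}\,\mrd x .
\end{equation}
This is holomorphic in $H$ and a homogeneous polynomial of degree $m$ in $L$.

Suppose that $Jf$ vanishes on almost every line through a source $a\notin K$, and let $H\in\cH\cap a^\circ$, $L\in a^\circ$. If $a=[0:\xi]$, then $H$ and $L$ are constant on lines parallel to $\xi$, and $h,l$ are orthogonal to $\xi$. Fubini's theorem gives $G(H,L)=0$. If $a\in\R^n$, put $x=a+r\xi$ with $r>0$ and $|\xi|=1$. Then $H(x)=r\langle h,\xi\rangle$ and $H(x)l-L(x)h=rw$, where $w=\langle h,\xi\rangle l-\langle l,\xi\rangle h$ is orthogonal to $\xi$. The powers of $r$ cancel, leaving
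\[
G(H,L)=\int\langle h,\xi\rangle^{-(n+m-1)}\int_0^\infty f(a+r\xi;w)\,\mrd r\,\mrd\xi ,
\]
the outer integral being over the rays that meet $K$. By convexity the opposite ray misses $K$, so the inner integral is a value of $Jf$. Again $G(H,L)=0$.

Next we check that $G$ determines $f$. Put $\mu=n-1$ and $(\mu)_j=\mu(\mu+1)\cdots(\mu+j-1)$. Expand (\ref{eq:G}) binomially, use
\[
h_{i_1}\cdots h_{i_j}H^{-\mu-j}=\frac{(-1)^j}{(\mu)_j}\,\partial_{i_1}\cdots\partial_{i_j}H^{-\mu},
\]
and integrate by parts. This shows that $G(H,L)$ is the value on $H^{-\mu}$ of the compactly supported distribution
\[
g_L=\sum_{j=0}^m\binom mj\frac{(-1)^j}{(\mu)_j}\sum_{i_1,\dots,i_j}\partial_{i_1}\cdots\partial_{i_j}\Big(L^j\,f(e_{i_1},\dots,e_{i_j},l^{m-j})\Big).
\]
Suppose $G\equiv0$. Taking $H=1+\langle h,x\rangle$ and expanding at $h=0$, we see that all moments of $g_L$ vanish, so $g_L=0$. By the Leibniz rule $g_L=\sum_{k=0}^mL^kc_k$, where the distributions $c_k$ do not depend on $l_0$. As $l_0$ is arbitrary, $c_m,\dots,c_0$ vanish in turn. The term $c_0$ arises when all derivatives fall on $L^j$, so
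\[
c_0=f(\cdot;l)\sum_{j=0}^mt_j,\qquad t_j=\frac{(-1)^j\,m!}{(m-j)!\,(\mu)_j}.
\]
With $t_{m+1}=0$ we have $(\mu+m-1)t_j=(\mu+j-1)t_j-(\mu+j)t_{j+1}$. The sum thus telescopes to $(n-2)/(n+m-2)\ne0$, and $f=0$. We have proved both parts of the next lemma.

\begin{lemma}\label{lem:G}
Let $n\ge3$ and let $f$ be integrable and supported in $K$. If $Jf$ vanishes on almost every line through a source $a\notin K$, then $G$ vanishes on $(\cH\cap a^\circ)\times a^\circ$. If $G\equiv0$, then $f=0$.
\end{lemma}

\section{Main algebraic equations}

\subsection{Reconstruction from $m+1$ axes}

Let $\eta_1,\dots,\eta_{m+1}$ be distinct axes, and let $y$ lie in none of the planes spanned by two of them. Put $\theta=y/|y|$ and $w_j=\eta_j-\langle\theta,\eta_j\rangle\theta$. The $w_j$ are pairwise independent vectors in the plane $\theta^\perp$.

For a tensor $F$ of rank $m$, the map $w\mapsto F(\theta^{m-k},w^k)$ is a form of degree $k$ on $\theta^\perp$. Lagrange interpolation recovers it from its values at $w_1,\dots,w_{k+1}$. Splitting $v$ along $\theta$ and $\theta^\perp$, we obtain
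\begin{equation}\label{eq:lagrange}
F(v)=\sum_{k=0}^m\binom mk\langle\theta,v\rangle^{m-k}\sum_{j=1}^{k+1}F(\theta^{m-k},w_j^k)\prod_{\substack{i\le k+1\\ i\ne j}}\frac{[\theta,\eta_i,v]}{[\theta,\eta_i,\eta_j]}.
\end{equation}
This is an explicit form of the linear independence lemma in \cite{KMS,MT}. For $F=\hat f(y)$, Lemma \ref{lem:axis} supplies the coefficients:
\begin{equation}\label{eq:coef}
F(\theta^{m-k},w_j^k)=\sum_{r=0}^k\binom kr\big(-\langle\theta,\eta_j\rangle\big)^{k-r}\lambda_{\eta_j,r}(y).
\end{equation}

In the other direction, given $N\le m$ axes and $0\neq\phi\in C_c^\infty(\R^3)$, consider the non-zero field
\[
f(x;v)=v_1^{m-N}\prod_{j=1}^N[\nabla,\eta_j,v]\,\phi(x).
\]
If $y$, $v$ and $\eta_j$ all lie in $\xi^\perp$ then $[y,\eta_j,v]=0$. Hence $J_{\eta_j}f=0$ for every $j$, by (\ref{eq:slice}).

\begin{theorem}\label{thm:axes}
A Schwartz tensor field of rank $m$ on $\R^3$ is determined by its TRT for rotations about $N$ distinct axes if and only if $N\ge m+1$. For any $m+1$ distinct axes, coplanar or not, $\hat f$ is given almost everywhere by (\ref{eq:lambda}), (\ref{eq:lagrange}) and (\ref{eq:coef}).
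\end{theorem}

\subsection{The set of sources that see nothing}\label{sec:Z}

Let $f\ne0$ be real, integrable and supported in $K\subset\R^n$, $n\ge3$. Then $G\not\equiv0$ by Lemma \ref{lem:G}. Define
\[
Z=\{a\in\CP^n\setminus K:\ G=0\text{ on }(\cH\cap a^\circ)\times a^\circ\}.
\]
This set is invariant under complex conjugation. It contains every source outside $K$ for which the data vanish.

For every $a\in\CP^n\setminus K$, the convex set $\cH\cap a^\circ$ is non-empty. For $a\in\R^n$ this follows by separation, and for real $a$ at infinity we take $H=1$. If $a=[p+\mri q]$ with $p,q\in\R^{n+1}$ independent, we take $H=1+\mri H'$, with $H'$ real, $H'(q)=p_0$ and $H'(p)=-q_0$.

It follows that $Z$ is a closed analytic subset of $\CP^n\setminus K$. Indeed, near a point $b$ normalize representatives by $M(a)=1$ for a fixed form $M$, and let $T_aH=H-H(a)M$, which is a projection onto $a^\circ$. Choose a small ball $U$ about a point of $\cH\cap b^\circ$, so that $T_aU\subset\cH$ for $a$ near $b$. By the identity theorem on $\cH\cap a^\circ$, such an $a$ lies in $Z$ exactly when
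\[
G(T_aH,T_aL)=0\qquad\text{for all }H\in U,\ L\in\C^{n+1}.
\]
These equations are holomorphic in $a$.

Call $H\in\cH$ \emph{regular} if $G(H,\cdot)\not\equiv0$. The regular forms are open and dense in $\cH$. If $a\in Z$ and $H(a)=0$, then the linear function $L\mapsto L(a)$ divides $G(H,\cdot)$, which has degree $m$. Hence
\begin{equation}\label{eq:count}
\text{a regular }H\text{ vanishes at no more than }m\text{ points of }Z.
\end{equation}
In particular $\dim Z\le1$. Otherwise $Z$ would contain a complex manifold of dimension at least two. Some $H\in\cH$ would cut it transversally at a point, and every nearby form would then vanish at infinitely many points of $Z$.

\subsection{Continuation across the support}

Let $\Gamma$ be the union of the one-dimensional components of $Z$. We show that $\Gamma=C\setminus K$ for an algebraic curve $C$. This is an instance of the reflection principle for analytic curves of Shiffman \cite{Shiffman} and Alexander \cite{Alexander}, which in our setting has a short proof.

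The components of $\Gamma$ lying in the hyperplane at infinity are compact and finite in number. They are algebraic by Chow's theorem, and we set them aside. What remains has finitely many points $[0:\xi]$ at infinity. Choose a linear form $\pi$ on $\C^n$ with real coefficients that is non-zero at each such $\xi$. On the affine part $Y$ of the remaining curve,
\begin{equation}\label{eq:growth}
|z|\le c\,(1+|\pi(z)|)
\end{equation}
for some constant $c$. No component of $Y$ has $\pi$ constant. Such a component would be bounded with boundary in $K$, and the maximum principle for $\operatorname{Im}z_j$ would place it in $\R^n$. So $\pi$ is an open map on $Y$ with discrete fibres. By (\ref{eq:growth}) it is proper, and hence a finite branched covering, over the complement in $\C$ of the real interval $I=\pi(K)$.

For each linear form $\alpha$ with real coefficients put
\[
P_\alpha(\tau,s)=\prod_{z\in Y,\ \pi(z)=s}\big(\tau-\alpha(z)\big),\qquad s\in\C\setminus I,
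\]
counting points with multiplicity. The coefficients of this polynomial in $\tau$ are holomorphic and polynomially bounded in $s$.

Let $s$ tend to a real number through non-real values, along a sequence for which the points of the fibre converge. A non-real limit $b$ belongs to $Y$, and the number of points converging to it is the local degree of $\pi$ at $b$. By symmetry the same number converge to $\bar b$. The limit of $P_\alpha(\cdot,s)$ therefore has real coefficients. Thus the imaginary parts of the coefficients tend to zero on the real axis. By Schwarz reflection the coefficients are entire, and so $P_\alpha$ is a polynomial in $(\tau,s)$, monic in $\tau$.

Consider the algebraic set
\[
Y'=\{z\in\C^n:P_\alpha(\alpha(z),\pi(z))=0\text{ for all }\alpha\}.
\]
Taking for $\alpha$ the coordinates shows that $\pi$ has finite fibres on $Y'$, so $\dim Y'\le1$. Over $\C\setminus I$ the sets $Y'$ and $Y$ coincide, because a generic $\alpha$ separates a given point from finitely many others. This common part is dense both in $Y$ and in the one-dimensional part of $Y'$. Take the projective closure of the latter and restore the components set aside. The result is an algebraic curve $C$ with $C\setminus K=\Gamma$.

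A generic $H\in\cH$ is regular and meets $C$ in $\deg C$ distinct points. None of them is in $K$, so all are in $Z$, and (\ref{eq:count}) gives $\deg C\le m$. The remaining points of $Z$ are isolated, and a compact subset of $\CP^n\setminus K$ contains only finitely many of them. If $f$ is complex we apply all this to a non-zero real or imaginary part. The outcome is as follows.

\begin{lemma}\label{lem:curve}
Let $n\ge3$, and let $A$ be a set of sources whose closure misses $K$. If $J_Af=0$ for a non-zero integrable field of rank $m$ supported in $K$, then all but finitely many points of $A$ lie on an algebraic curve of degree at most $m$.
\end{lemma}

\section{Insufficiency for curves of low degree}

We now prove the converse. Let $A$ be non-empty, disjoint from $K$, and contained in $C\cup\{b_1,\dots,b_r\}$, where $C$ has degree $d\le m$. We use the Chow form of $C$ \cite[Ch 3]{GKZ}. This is a polynomial $\mathrm{Ch}(H,L)$, homogeneous of degree $d$ in each argument, that vanishes exactly when $H$ and $L$ have a common zero on $C$. Put
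\[
P(H,L)=\mathrm{Ch}(H,L)\,H(b_1)\cdots H(b_r)\,l_1^{m-d}.
\]
Write points of $\R^{n+1}$ as $W=(W_0,W')$. Given a smooth function $\phi$ supported in $K$, let $g(W)=W_0^{d+r-2}\phi(W'/W_0)$ for $W_0>0$, extended by zero to $\R^{n+1}\setminus\{0\}$. Define
\[
\Phi(W,L)=P(\partial_W,L)g(W),\qquad f(x;v)=\Phi\big((1,x),(-\langle v,x\rangle,v)\big).
\]
Then $\Phi$ is homogeneous of degree $-2$ in $W$, and $f$ is a smooth field of rank $m$ supported in $K$.

Take a line with direction $\xi$ through $a\in A$, and take $v\perp\xi$. The form $L=(-\langle v,x\rangle,v)$ is the same for all $x$ on the line, and it belongs to $a^\circ$. So $P(\cdot,L)$ vanishes on $a^\circ$ and is divisible by $H(a)$. Hence $\Phi(\cdot,L)=\partial_aV$, where $\partial_a$ is the derivative along a representative of $a$, and $V$ is smooth and supported in the cone over $K$.

If $a=(0,\xi)$, the integral of $f(\cdot;v)$ along the line is that of a derivative of a compactly supported function, and so vanishes. If $a=(1,a')$, put $\Xi=(0,\xi)$. Homogeneity and the substitution $t=1/\rho$ give
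\[
\int_0^\infty\Phi(a+\rho\,\Xi,L)\,\mrd\rho=\int_0^\infty\Phi(\Xi+ta,L)\,\mrd t=\Big[V(\Xi+ta)\Big]_{t=0}^{\infty}=0,
\]
since $a'+\xi/t\notin K$ for small and for large $t$. The same holds for $-\xi$. Thus $J_Af=0$.

It remains to choose $\phi$ so that $f\ne0$. The map $\phi\mapsto f(\cdot;v)$ is a differential operator whose symbol of order $d+r$ at $x$ is
\[
P\big((-\langle y,x\rangle,y),(-\langle v,x\rangle,v)\big).
\]
Fix $x$ in the interior of $K$, outside $C$ and different from the $b_i$. A generic $H\in x^\circ$ is non-zero at the $b_i$ and meets $C$ in a finite set. A generic $L\in x^\circ$ is non-zero on that set and has $l_1\neq0$. So the symbol is a non-zero polynomial in $(y,v)$, the operator is non-zero near $x$, and a suitable $\phi$ exists. Together with Lemma \ref{lem:curve} this proves our main result.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $m\ge0$, let $K\subset\R^n$ be compact and convex with non-empty interior, and let $A\subset\RP^n$ have closure disjoint from $K$. The following are equivalent.
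\begin{enumerate}
\item[(i)] Every integrable field $f$ of rank $m$ supported in $K$ with $J_Af=0$ is zero.
\item[(ii)] Every smooth field $f$ of rank $m$ supported in $K$ with $J_Af=0$ is zero.
\item[(iii)] $A$ is not contained in the union of a finite set and an algebraic curve of degree at most $m$.
\end{enumerate}
\end{theorem}

An irreducible curve having infinitely many points in common with $C$ is a component of $C$. So if $A$ consists of infinitely many points from each of several distinct irreducible curves, uniqueness holds exactly when their degrees add up to more than $m$. For example, a circle of sources gives uniqueness only for $m\le1$. An arbitrarily short arc of a helix lies on no algebraic curve and gives uniqueness for every $m$.

For parallel beams the hypothesis on the closure of $A$ is automatic. In $\R^3$, the directions making a fixed angle with an axis form a projective line if the angle is $\pi/2$, and an irreducible conic if it lies in $(0,\pi/2)$. We call these \emph{perpendicular} and \emph{tilted} scans.

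\begin{corollary}\label{cor:scans}
Take infinitely many directions from each of $N_1$ perpendicular and $N_2$ tilted scans, all distinct. The resulting data determine compactly supported fields of rank $m$ on $\R^3$ if and only if $N_1+2N_2>m$. In particular, one axis with two beam angles determines a field of rank two.
\end{corollary}

\section{Potential cases}

A potential field of rank $m\ge1$ has the form $f(x;v)=\langle v,\nabla\rangle u(x;v)$, where we take $u$ smooth, compactly supported and of rank $m-1$. For $m=2$ it is the linear strain of the displacement $u$. For $v\perp\xi$,
\[
Jf(\xi,x;v)=\langle v,\nabla_x\rangle Ju(\xi,x;v).
\]
A compactly supported function with a vanishing directional derivative is zero. Hence $Jf(\xi,\cdot)=0$ exactly when $Ju(\xi,\cdot)=0$, and $f=0$ exactly when $u=0$. We apply Theorem \ref{thm:main} to $u$.

\begin{theorem}\label{thm:pot}
For $n\ge3$, the TRT in a set $A$ of directions determines potential fields of rank $m$ if and only if $A$ is not contained in the union of a finite set and an algebraic curve of degree at most $m-1$. In particular, the strain of a compactly supported displacement in $\R^3$ is determined by any two perpendicular scans, and also by a single tilted scan.
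\end{theorem}

\section{Stability for any number of axes}

Let $n=3$ and $m\ge1$, and fix $N\ge m+1$ distinct axes $\eta_j$. Planes in this section pass through the origin. Put $\langle y\rangle=(1+|y|^2)^{1/2}$ and $E_j(y)=\operatorname{span}(y,\eta_j)$. By (\ref{eq:slice}) and cylindrical coordinates about $\eta_j$, the natural data norms are
\begin{equation}\label{eq:norm}
\|J_{\eta_j}f\|_t^2:=\int_{\xi\perp\eta_j}\|Jf(\xi,\cdot)\|_{H^t(\xi^\perp)}^2\,\mrd\xi
=4\pi\int_{\R^3}\langle y\rangle^{2t}\,|\hat f(y)|_{E_j(y)}^2\,\frac{\mrd y}{|y\times\eta_j|}.
\end{equation}
We determine when
\begin{equation}\label{eq:est}
\|f\|_{H^s}\le C\sum_{j=1}^N\|J_{\eta_j}f\|_t
\end{equation}
holds for all smooth $f$ supported in $K$. For the scalar x-ray transform the threshold is $t=s+\frac12$.

\subsection{The loss exponent}

Let $S$ be a set of $m$ of the axes and let $p$ be a unit vector, up to sign. For a plane $\Lambda$ containing $p$, let $k(\Lambda)$ be the number of members of $S\setminus\{p\}$ in $\Lambda$. Call $\Lambda$ \emph{open} if it contains an axis outside $S\cup\{p\}$. List the open planes as $\Lambda_1,\Lambda_2,\dots$, so that the numbers $k_i=k(\Lambda_i)$ are non-decreasing. Define
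\[
\kappa(p,S)=\begin{cases}k_1&\text{if $p$ is not an axis},\\[3pt]
\dfrac{(k_1+1)\,k_2}{k_2+1}&\text{if }p\in S.\end{cases}
\]
If $p\in S$ and there is only one open plane, the second expression is read as $k_1+1$. That value is also attained by any non-axis point of $\Lambda_1$ in place of $p$. The \emph{loss exponent} is
\begin{equation}\label{eq:kappa}
\kappa=\max_{p,S}\kappa(p,S),
\end{equation}
the maximum being over the pairs for which $\kappa(p,S)$ has been defined.

Let $\Omega_c$ be the set of $y$ at distance at least $c>0$ from every plane spanned by two axes. For such $y$, the sine of the angle between $E_i(y)$ and $E_j(y)$ is
\[
\sigma_{ij}(y)=\frac{|y|\,|[y,\eta_i,\eta_j]|}{|y\times\eta_i|\,|y\times\eta_j|}.
\]
Identifying axes with their indices, put
\[
\omega_S(y)=\max_{j\notin S}\prod_{i\in S}\sigma_{ij}(y).
\]
We estimate $\omega_S$ on $\Omega_c$, writing $\lesssim$ and $\asymp$ for bounds with constants independent of $y$. As $\sigma_{ij}\gtrsim1/|y|$ there, only large $R=|y|$ matters. By compactness it is enough to consider $\theta=y/R$ near a fixed $p$.

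Let $\rho=|\theta\times p|$. For each plane $\Lambda$ spanned by $p$ and an axis different from $p$, let $\varepsilon_\Lambda=\operatorname{dist}(\theta,\Lambda)$. Then $\varepsilon_\Lambda\le\rho\le1$, and $\varepsilon_\Lambda\gtrsim1/R$ if $\Lambda$ contains two axes. Any two of these planes meet along $p$, so $\varepsilon_\Lambda\asymp\rho$ for all of them except possibly one with the least $\varepsilon_\Lambda$. For $p\ne\eta_j\in\Lambda$ and $i\ne j$, the formula for $\sigma_{ij}$ gives
\[
\sigma_{ij}\asymp\begin{cases}1&\text{if }\eta_i\notin\Lambda,\\ \varepsilon_\Lambda&\text{if }p\neq\eta_i\in\Lambda,\\ \varepsilon_\Lambda/\rho&\text{if }\eta_i=p.\end{cases}
\]

\emph{Case 1: $p$ is not an axis.} Here $\omega_S\asymp\max_i\varepsilon_{\Lambda_i}^{k_i}\gtrsim R^{-k_1}$. This order is attained along $y=Tp+z$ as $T\to\infty$, for a fixed generic vector $z$.

\emph{Case 2: $p\in S$.} Here
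\begin{equation}\label{eq:case2}
\omega_S\asymp\max_i\varepsilon_{\Lambda_i}^{k_i+1}/\rho .
\end{equation}
With only one open plane this is $\gtrsim R^{-k_1-1}$. Suppose there are at least two. If $\varepsilon_{\Lambda_1}\asymp\rho$, then $\omega_S\gtrsim\rho^{k_1}\gtrsim R^{-k_1}\ge R^{-\kappa(p,S)}$. Otherwise $\varepsilon_{\Lambda_2}\asymp\rho$, and a weighted geometric mean gives
\[
\omega_S\gtrsim\big(R^{-k_1-1}/\rho\big)^{k_2/(k_2+1)}\big(\rho^{k_2}\big)^{1/(k_2+1)}=R^{-\kappa(p,S)}.
\]
To attain this order, put $\beta=(k_1+1)/(k_2+1)\in(0,1]$ and take $y=Tp+T^{1-\beta}z_1+z$, with $z_1\in\Lambda_1$ a unit vector orthogonal to $p$ and $z$ fixed and generic. Then $\rho\asymp R^{-\beta}$ and $\varepsilon_{\Lambda_1}\asymp1/R$, so $\omega_S\asymp R^{-\kappa(p,S)}$ by (\ref{eq:case2}).

\emph{Case 3: $p$ is an axis outside $S$.} Let $\Lambda$ have the least $\varepsilon_\Lambda$, and put $k=k(\Lambda)$. The term of $\omega_S$ with $\eta_j=p$ gives $\omega_S\gtrsim(\varepsilon_\Lambda/\rho)^k$, which suffices if $k=0$. If $k\ge1$, form $S'$ by replacing a member of $S$ in $\Lambda$ by $p$, and apply (\ref{eq:case2}) to $S'$. The plane $\Lambda$ contributes $\varepsilon_\Lambda^k/\rho\le(\varepsilon_\Lambda/\rho)^k$. Any other open plane $\Lambda'$ is also open for $S$ and contributes at most $\varepsilon_{\Lambda'}^{k(\Lambda')}\lesssim\omega_S$. So $\omega_S\gtrsim\omega_{S'}$, and Case 2 applies.

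The paths used in Cases 1 and 2 eventually lie in some $\Omega_c$. We collect these estimates in a lemma.

\begin{lemma}\label{lem:omega}
For every $c>0$ and every $S$ we have $\omega_S(y)\gtrsim\langle y\rangle^{-\kappa}$ on $\Omega_c$. For some $c$ and $S$ there are $y_\nu\in\Omega_c$ with $|y_\nu|\to\infty$ and $\omega_S(y_\nu)\lesssim|y_\nu|^{-\kappa}$, whose directions converge to a point that is not an axis outside $S$.
\end{lemma}

\subsection{The estimate and its sharpness}

Given $y\in\Omega_c$, choose a set $Q$ of $m+1$ axes maximizing the product of $\sigma_{ij}(y)$ over pairs in $Q$, as for Fekete points. Comparing $Q$ with the sets obtained by exchanging one member $j$, we find
\[
\prod_{i\in Q\setminus\{j\}}\sigma_{ij}=\omega_{Q\setminus\{j\}}\gtrsim\langle y\rangle^{-\kappa}\qquad(j\in Q).
\]
Apply (\ref{eq:lagrange}) with the axes in $Q$. We have $|F(\theta^{m-k},w_j^k)|\le|F|_{E_j}|w_j|^k$, each quotient is at most $|v|/(|w_j|\sigma_{ij})$ in modulus, and $\sigma_{ij}\le1$. Hence
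\begin{equation}\label{eq:point}
|F|\lesssim\langle y\rangle^\kappa\max_j|F|_{E_j(y)},\qquad y\in\Omega_c .
\end{equation}

The frequencies outside $\Omega_c$ are controlled by a simple uncertainty principle of Logvinenko--Sereda type. Write $f=\psi f$, where $\psi\in C_c^\infty$ equals one on $K$. The convolution theorem and the inequalities of Peetre and Cauchy--Schwarz give
\[
\langle y\rangle^{2s}|\hat f(y)|^2\le C\int\langle y-z\rangle^{-4}\langle z\rangle^{2s}|\hat f(z)|^2\,\mrd z .
\]
The complement of $\Omega_c$ is a finite union of slabs of width $2c$. The integral of the left side over it is therefore at most $C'c\,\|f\|_{H^s}^2$, with $C'$ independent of $c$ and $f$. Fix $c$ with $C'c\le\frac12$. Then, by (\ref{eq:point}), (\ref{eq:norm}) and $|y\times\eta_j|\le\langle y\rangle$,
\[
\|f\|_{H^s}^2\le2\int_{\Omega_c}\langle y\rangle^{2s}|\hat f|^2\,\mrd y\lesssim\sum_j\|J_{\eta_j}f\|^2_{s+1/2+\kappa}.
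\]

For sharpness, take $S$ and $y_\nu$ from Lemma \ref{lem:omega}, and a smooth $\chi$ supported in $K$ with $\hat\chi(0)\ne0$. Define smooth fields supported in $K$ by
\[
\hat f_\nu(y;v)=\hat\chi(y-y_\nu)\prod_{i\in S}[y,\eta_i,v].
\]
Put $R_\nu=|y_\nu|$ and $M_\nu=\prod_{i\in S}|y_\nu\times\eta_i|\gtrsim1$. Integration over a small ball of fixed radius about $y_\nu$ gives $\|f_\nu\|_{H^s}\gtrsim R_\nu^sM_\nu$.

For $j\in S$ we have $J_{\eta_j}f_\nu=0$. Let $j\notin S$. The restriction of $[y,\eta_i,\cdot]$ to $E_j(y)$ has norm
\[
|y\times\eta_i|\,\sigma_{ij}(y)=|y|\,|[y,\eta_i,\eta_j]|\,/\,|y\times\eta_j|.
\]
On the ball $|y-y_\nu|\le\gamma R_\nu$, for a small fixed $\gamma$, we have $|y|\asymp|y\times\eta_j|\asymp R_\nu$. Also $|[y,\eta_i,\eta_j]|\lesssim\langle y-y_\nu\rangle|[y_\nu,\eta_i,\eta_j]|$, because $y_\nu\in\Omega_c$. On this ball, therefore,
\[
|\hat f_\nu(y)|_{E_j(y)}\lesssim|\hat\chi(y-y_\nu)|\,\langle y-y_\nu\rangle^mM_\nu\,\omega_S(y_\nu).
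\]
The rest of the integral in (\ref{eq:norm}) decays faster than any power of $R_\nu$, since $\hat\chi$ decays rapidly and $1/|y\times\eta_j|$ is uniformly locally integrable. Hence $\|J_{\eta_j}f_\nu\|_t\lesssim R_\nu^{t-1/2-\kappa}M_\nu$, and (\ref{eq:est}) forces $t\ge s+\frac12+\kappa$.

\begin{theorem}\label{thm:stab}
Let $m\ge1$, fix $N\ge m+1$ distinct axes in $\R^3$, and let $s,t\in\R$. The estimate (\ref{eq:est}) holds for all smooth fields of rank $m$ supported in $K$ if and only if $t\ge s+\frac12+\kappa$, with $\kappa$ given by (\ref{eq:kappa}).
\end{theorem}

\subsection{Optimal choices of axes}

Consider the planes spanned by $p$ and another axis. If $p$ is not an axis, $\kappa(p,S)>0$ says that each of them meets $S$. If $p\in S$, it says that all but at most one of them meet $S\setminus\{p\}$. In either case a set $S$ with this property exists exactly when there are at most $m$ such planes. So $\kappa>0$ exactly when the axes lie in $m$ planes with a common line.

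Let $m\ge2$. Any $m+2$ axes lie in $m$ such planes: span two planes by disjoint pairs of axes, and join a common line of these planes to each remaining axis. On the other hand, for $m+3$ generic axes no three are coplanar, and no three planes spanned by disjoint pairs share a line. At least $m+1$ planes through any given line are then needed to cover them.

If $N=m+1$ there is just one open plane, and $\kappa(p,S)$ is one less than the number of axes in it.

Finally let $m=2$. A non-axis $p$ can give the value $2$ exactly when all axes are coplanar. Otherwise it can give the value $1$ exactly when two planes through $p$ contain all the axes. A point $p\in S$ with at least two open planes has $k_1=0$ and $k_2\le1$, and so gives $0$ or $\frac12$. These observations yield the following.

\begin{corollary}\label{cor:axes}
Under the hypotheses of Theorem \ref{thm:stab}:
\begin{enumerate}
\item[(a)] $\kappa=0$ if and only if the axes do not lie in $m$ planes with a common line. For $m\ge2$ the least number of axes with $\kappa=0$ is $m+3$.
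\item[(b)] For $N=m+1$, the largest number of coplanar axes is $\kappa+1$. In particular $\kappa=1$ for rank two and three orthogonal axes.
\item[(c)] For $m=2$, $\kappa$ is given by the first of these cases that applies: $2$ if the axes are coplanar; $1$ if they lie in two planes whose common line is not an axis; $\frac12$ if they lie in two planes; and $0$ otherwise.
\end{enumerate}
\end{corollary}

For example, in rank two any five axes with no three coplanar have $\kappa=0$, while the five axes along $e_1$, $e_2$, $e_3$, $e_1+e_3$, $e_2+e_3$ have $\kappa=\frac12$.

\section{Conclusions and further work}

For exterior sources, uniqueness for the TRT is decided by the degree of an algebraic curve, and no Kirillov--Tuy condition is needed. For rotation data in rank $m\ge2$, uniqueness takes $m+1$ axes and stability without loss takes $m+3$. The axes need not be orthogonal, which matters when the specimen can be tilted only through a small angle, although the constants in (\ref{eq:est}) depend on the axes.

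Theorems \ref{thm:main} and \ref{thm:pot} rest on analytic continuation, and we claim no stability for short arcs or for a single tilted scan. Conditional estimates in those cases, a description of the range, and numerical tests of (\ref{eq:lagrange}) are not addressed here.

\end{document}
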